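\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}

\begin{center}
{\bf\large ON AFFINE HYPERPLANES AND INTERSECTION DENSITY\\
OF TRANSITIVE GROUPS OF DEGREE $pq$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The {\em intersection density} of a transitive permutation group is the largest
size of a subset whose elements pairwise agree at some point, divided by the
order of a point stabilizer. Hujdurovi\'c, Kutnar, Kuzma, Maru\v si\v c,
Miklavi\v c and Orel proved that if $q$ and $p=(q^k-1)/(q-1)$ are odd primes,
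then some imprimitive group of degree $pq$, with blocks of size $q$, has
intersection density $q$. Their argument rests on an estimate for the weights
in irreducible cyclic codes. A short proof of their theorem is given here, using
only Cauchy's theorem and linear algebra over the prime field. The group is
generated by the translations of $\FF_q^k$ and any matrix of order $p$, and it
acts on the affine hyperplanes.
\end{abstract}

\begin{quotation}
\noindent {\em Keywords:} intersection density, imprimitive group, affine hyperplane.

\noindent {\em Math. Subj. Class.:} 05C25, 20B25.
\end{quotation}

\section{Introductory remarks}
\label{sec:intro}

The letters $p$ and $q$ are reserved for primes, and all groups are finite.

Let $G$ be a transitive permutation group on a set $V$. Call $g,h\in G$
{\em intersecting} if they agree at some point of $V$, and call
${\cal F}\subseteq G$ an {\em intersecting set} if any two of its elements are
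intersecting. The {\em intersection density} of $G$ is
$$
\rho(G)=\frac{\max\{|{\cal F}|\colon {\cal F}\subseteq G
\textrm{ is an intersecting set}\}}{|G_v|},
$$
where $G_v$ is the stabilizer of a point $v\in V$. As $G_v$ is itself an
intersecting set, $\rho(G)\ge 1$. Meagher, Razafimahatratra and Spiga made
several predictions about this parameter, among them the following.

\begin{conjecture}[{\cite[Conjecture~6.6(iii)]{MRS}}]
\label{conj:MRS}
A transitive group whose degree is a product of two odd primes has intersection
density $1$.
\end{conjecture}

Their predictions for prime power degree and for degree $2p$ were confirmed in
\cite{HKMM} and \cite{R}, respectively. Conjecture~\ref{conj:MRS}, however, was
refuted by Hujdurovi\'c, Kutnar, Kuzma, Maru\v si\v c, Miklavi\v c and
Orel~\cite{HKKMMO}, with groups of the following kind. Let $C$ be a
{\em cyclic code} of length $m$ over $\FF_q=\ZZ_q$, that is, a subspace of
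$\FF_q^m$ closed under the cyclic shift of coordinates. Write $G(C)$ for the
permutation group on $\ZZ_q\times\ZZ_m$ generated by
$$
\alpha\colon (i,j)\mapsto (i,j+1)
\qquad\textrm{and}\qquad
\beta_{\bf c}\colon (i,j)\mapsto (i+c_j,j)\quad ({\bf c}\in C).
$$
We give self-contained proofs of both main results of \cite{HKKMMO}.

\begin{theorem}[\cite{HKKMMO}]
\label{the:code}
If $C$ is a nonzero cyclic code over $\FF_q$, of any length $m$, and every word
of $C$ has a zero coordinate, then $\rho(G(C))=q$.
\end{theorem}

\begin{theorem}[\cite{HKKMMO}]
\label{the:main}
Suppose that $q$ and $p=\frac{q^k-1}{q-1}$ are odd primes, where $k$ is a
positive integer. Then some transitive imprimitive group $G$ of degree $pq$,
with blocks of size $q$, satisfies $\rho(G)=q$.
\end{theorem}

In \cite{HKKMMO}, Theorem~\ref{the:main} is deduced from
Theorem~\ref{the:code}, and the difficulty is to find the code. This is done by
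factoring a cyclotomic polynomial over $\FF_q$, computing the order of $q$
modulo $p$, and applying McEliece's Gauss sum estimate for
weights~\cite{McE}. Another route is available through work of Cameron, Ellis
and Raynaud \cite{CER} on subspaces whose cyclic shifts cover the whole space.
They too form groups in which every translation has a fixed point, and the
covering needed here follows from \cite[Theorem~8]{CER}. That theorem is proved
by decomposing $\FF_q[x]/(x^p-1)$ and working in a component isomorphic to
$\FF_{q^k}$. For the equivalence between such coverings and codes as in
Theorem~\ref{the:code}, see \cite{LY}.

Our proof of Theorem~\ref{the:main} uses no codes, polynomials or extension
fields, and does not depend on Theorem~\ref{the:code}. The space $\FF_q^k$ has
exactly $pq$ affine hyperplanes, in $p$ parallel classes, and every translation
fixes one of them. It remains only to permute the classes cyclically. Because
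their number is prime, any matrix of order $p$ does this.

The action has a precedent in dimension two: Razafimahatratra
\cite[Section~3]{R} let the translations and a Singer cycle act on the lines of
an affine plane, and obtained groups with complete multipartite derangement
graphs. Related actions of affine groups occur in \cite{LSP}. That some cyclic
group is transitive on the hyperplanes is a classical theorem of
Singer~\cite{S}. What is added here is the observation that the action on affine
hyperplanes gives Theorem~\ref{the:main} directly, with Cauchy's theorem in
place of Singer's.

Sections~\ref{sec:groups} and~\ref{sec:hyp} contain one lemma each, and the two
theorems are proved in Section~\ref{sec:family}.

\section{Groups whose non-derangements form a subgroup}
\label{sec:groups}

The following observation yields the lower and the upper bound on $\rho(G)$ at
once. It is known in the language of complete multipartite derangement graphs
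(see \cite{MRS} and \cite[Section~2]{R}).

\begin{lemma}
\label{lem:density}
Let $G$ be transitive on $V$, and suppose that the elements of $G$ having a
fixed point form a subgroup $K$. Then $\rho(G)=|V|/|G:K|$.
\end{lemma}

\begin{proof}
Elements $g$ and $h$ are intersecting if and only if $g^{-1}h$ has a fixed
point, that is, if and only if $gK=hK$. So the largest intersecting sets are the
cosets of $K$. Now divide $|K|$ by $|G_v|=|G|/|V|$.
\end{proof}

\section{Affine hyperplanes}
\label{sec:hyp}

Let $p=(q^k-1)/(q-1)$ be prime, so that $k\ge 2$ and $p>q$. A {\em hyperplane}
is a $(k-1)$-dimensional subspace of $\FF_q^k$. Hyperplanes are the kernels of
nonzero linear forms, and two forms have the same kernel precisely when they are
proportional. Hence there are exactly $p$ hyperplanes. The $q$ cosets of a
hyperplane are called {\em affine hyperplanes}, and they make up its
{\em parallel class}. Recall that every proper subspace is an intersection of
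hyperplanes. Since $k\ge2$, this applies to the span of any one vector.

\begin{lemma}
\label{lem:cycle}
The group $\GL_k(q)$ contains a matrix $A$ of order $p$, and any such matrix
permutes the $p$ hyperplanes in a single cycle.
\end{lemma}

\begin{proof}
The prime $p$ divides $q^k-1$, which divides
$|\GL_k(q)|=\prod_{i=0}^{k-1}(q^k-q^i)$. So $A$ exists by Cauchy's theorem.
Having order $p$, it either permutes the $p$ hyperplanes in a single cycle or
fixes them all. In the second case it fixes every $1$-dimensional subspace, so
each $x\ne0$ satisfies $Ax=\lambda x$ for some $\lambda\in\FF_q$ with
$\lambda^p=1$. As $p$ does not divide $q-1$, we get $\lambda=1$. Thus $A=I$, a
contradiction.
\end{proof}

\section{Groups of intersection density $q$}
\label{sec:family}

\begin{proof}[Proof of Theorem~\ref{the:code}]
Since $C$ is closed under addition and shifts, $K=\{\beta_{\bf c}\colon {\bf
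c}\in C\}$ is a subgroup normalized by $\alpha$. So $G(C)$ consists of the maps
$(i,j)\mapsto(i+c_j,j+s)$ with ${\bf c}\in C$ and $s\in\ZZ_m$, and $K$ has index
$m$. Choose ${\bf c}\in C$ and $j$ with $c_j\ne0$. Then
$\langle\beta_{\bf c}\rangle$ is transitive on $\ZZ_q\times\{j\}$, and applying
powers of $\alpha$ shows that $G(C)$ is transitive. A map with $s\ne0$ has no
fixed point. A map with $s=0$ has one, because its word has a zero coordinate.
Lemma~\ref{lem:density} gives $\rho(G(C))=qm/m=q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:main}]
Take $A$ as in Lemma~\ref{lem:cycle}, and let the group
$$
G=\{x\mapsto A^sx+b\colon s\in\ZZ_p,\ b\in\FF_q^k\}
$$
act on the set $V$ of all $pq$ affine hyperplanes of $\FF_q^k$. The map
$x\mapsto A^sx+b$ sends the parallel class of a hyperplane $U$ to that of
$A^sU$, so the parallel classes are blocks of size $q$. The translations form a
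subgroup $K$ of index $p$. They are transitive on each class, and $A$ is
transitive on the set of classes, so $G$ is transitive on $V$.

If $s\ne0$, then $x\mapsto A^sx+b$ moves every parallel class, and so fixes no
member of $V$. The translation by $b$ fixes a hyperplane $U$ if and only if
$b\in U$. This holds for at least one $U$, and it holds for all $U$ only when
$b=0$. Hence the action is faithful, and the elements with a fixed point are
exactly those of $K$. By Lemma~\ref{lem:density}, $\rho(G)=pq/p=q$.
\end{proof}

Both proofs are now complete. We end with an example and two remarks.

\begin{example}
Let $q=k=3$ and $p=13$. Over $\FF_3$, the matrix
$$
A=\begin{pmatrix}0&0&1\\1&0&1\\0&1&0\end{pmatrix}
$$
satisfies $A^3=A+I$. Hence $A^9=A-I$ and $A^{13}=A(A+I)(A-I)=A^3-A=I$. The group
$G$ has order $351$ and acts on the $39$ affine planes of $\FF_3^3$. Its point
stabilizers have order $9$, while its largest intersecting sets have $27$
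elements.
\end{example}

\begin{remark}
The link with codes is as follows. Fix a nonzero linear form $f$, and label the
affine hyperplane $\{x\colon f(A^{-j}x)=i\}$ by $(i,j)\in\ZZ_q\times\ZZ_p$. By
Lemma~\ref{lem:cycle} this labelling is a bijection. Under it $A$ acts as
$\alpha$, and the translation by $b$ acts as $\beta_{\bf c}$ with
$c_j=f(A^{-j}b)$. These words form a cyclic code $C$, a simplex code, and
$G=G(C)$. The zero coordinates of ${\bf c}$ correspond to the hyperplanes
containing $b$. For $b\ne0$ there are $(q^{k-1}-1)/(q-1)=p-q^{k-1}$ of these,
which is the number obtained in \cite{HKKMMO} from McEliece's estimate.
\end{remark}

\begin{remark}
The proof of Theorem~\ref{the:main} never uses that $q$ is odd or prime. It
applies unchanged to any prime power in place of $q$, provided that
$(q^k-1)/(q-1)$ is prime. It does need $p$ to be the total number of
hyperplanes, and so says nothing about the further pairs $(p,q)=(11,3)$ and
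$(757,3)$ noted in \cite{HKKMMO}, which lie outside Theorem~\ref{the:main}.
\end{remark}

\end{document}
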